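\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GA}[1]{\mathbb{A}(#1)}

\begin{document}

\title[Associative spectra of graph algebras: short proofs]{Associative spectra of graph algebras. \\ Short proofs for undirected and antiassociative graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theorems of Lehtonen and Waldhauser are given short, self-contained proofs: the classification of undirected graphs by associative spectrum, and the characterization of antiassociative digraphs. Both are derived from a single observation about the first variable whose depths in two bracketings differ.
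\end{abstract}

\maketitle

\section{Introduction}

For a nonassociative operation, the value of a product $x_1x_2\cdots x_n$ may depend on where the parentheses are placed. The \emph{associative spectrum} of Cs\'ak\'any and Waldhauser~\cite{CW} records, for each $n$, how many different functions arise in this way. The count is $1$ for a semigroup, and it never exceeds the Catalan number $C_{n-1}$. An operation that attains this bound for every $n$ is called \emph{antiassociative}.

Lehtonen and Waldhauser~\cite{LW1} investigated the spectra of Shallon's graph algebras~\cite{Shallon} and obtained two main results. The first says that the spectrum of an undirected graph is $1$, $2^{n-2}$ or $C_{n-1}$, and tells which graphs have which spectrum \cite[Theorem~3.3]{LW1}. The second characterizes the antiassociative digraphs, finite or infinite \cite[Theorem~4.12]{LW1}. In both, the difficulty is to show that a nontrivial bracketing identity forces the nontrivial strongly connected components to be blown-up directed cycles, called \emph{whirls}. In \cite{LW1} this is done separately for undirected and for directed graphs. The directed argument compares the heights of two trees, distinguishes components whose shortest cycle has length $1$, $2$ or more, and builds the whirl around that cycle edge by edge. The sequel~\cite{LW2} gives a criterion for the satisfaction of a given identity, but its proof relies on the same lemmas. We know of no other proof.

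Our argument has two steps. First, we look at the earliest variable that has different depths in the two bracketings. Its two parents have the same depth in both trees, and this yields an \emph{equivalence} between two edges of the graph (Lemma~\ref{lem:exchange}). Second, we discard the vertices that lie on no two-way infinite walk and merge vertices with equal outneighbourhoods. The equivalence makes the resulting graph a permutation, whose cycles are the whirls (Lemma~\ref{lem:core}). No case analysis is needed, and the absence of paths between whirls and the bound on their periods come out of the same step.

Several ingredients are due to earlier authors. The translation of identities into homomorphisms is that of P\"oschel and Wessel~\cite{PW}. The homomorphism in Lemma~\ref{lem:exchange} is a ``collapsing map'' of \cite[Definition~2.8]{LW1}, and one-way implications of the same kind occur in the proof of \cite[Lemma~2.10]{LW1} and in \cite[Lemma~7.1]{LW2}. Merging vertices with equal neighbourhoods is a standard device. The sufficiency parts of both theorems, which were already short, follow the ideas of \cite{LW1}. Everything that we use is proved below.

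Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:whirls} contains the two steps just described. The theorem on undirected graphs is proved in Section~\ref{sec:undirected}, and the one on antiassociative digraphs in Section~\ref{sec:directed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Directed graphs}

Digraphs $G=(V,E)$ may be infinite and may have loops. We write $u\to v$ for $(u,v)\in E$, and we call $G$ \emph{undirected} if $E$ is symmetric. The length of a walk is its number of edges. By a \emph{component} we always mean a strongly connected component; for undirected graphs these are the connected components. A component is \emph{nontrivial} if it contains an edge. Thus a vertex lies in a nontrivial component exactly when it lies on a closed walk of positive length. A walk that begins and ends in the same component stays inside that component.

A walk is \emph{pleasant} if it meets no nontrivial component. Such a walk cannot repeat a vertex, so it is a path.

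For $k\geq1$, a \emph{$k$-whirl} is a digraph whose vertex set is partitioned into nonempty \emph{blocks} $W_i$ $(i\in\ZZ_k)$ and whose edge set is $\bigcup_i (W_i\times W_{i+1})$. A whirl is strongly connected. Its \emph{period} $k$ is the least positive length of a closed walk in it, and it divides the length of every closed walk. The complete graphs with loops are the whirls of period $1$, and the complete bipartite graphs (with nonempty parts) are those of period $2$.

\subsection{Graph algebras and their spectra}

The \emph{graph algebra} $\GA{G}$ has universe $V\cup\{\infty\}$, where $\infty\notin V$. The product $uv$ equals $u$ if $u\to v$, and all other products equal $\infty$.

Let $B_n$ be the set of \emph{bracketings} of the word $x_1x_2\cdots x_n$; it has $C_{n-1}=\frac1n\binom{2n-2}{n-1}$ elements. A \emph{bracketing identity} is an identity $t\approx t'$ with $t,t'\in B_n$ for some $n$, and it is \emph{nontrivial} if $t\neq t'$. The number of functions induced on $\GA{G}$ by the members of $B_n$ is denoted by $s_n(\GA{G})$. So $\GA{G}$ is antiassociative if and only if it satisfies no nontrivial bracketing identity.

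\subsection{DFS trees}

To each bracketing $t$ of a word with distinct letters we attach a rooted tree $G(t)$, called its \emph{DFS tree} in \cite{LW1}. The vertices are the variables of $t$, and the root is the leftmost variable. A single variable gives a one-vertex tree, and $G(rs)$ is the union of $G(r)$ and $G(s)$ together with an edge from the root of $G(r)$ to the root of $G(s)$. Consequently, if $t\in B_n$, then \emph{every parent has a smaller index than its children.} We write $d_t(x)$ for the depth of $x$ in $G(t)$, the root having depth $0$.

\begin{lemma}[{cf.\ \cite[2.8]{CW}, \cite[Proposition~1.5]{PW}}]\label{lem:trees}
Let $t,t'\in B_n$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:depth} If $d_t=d_{t'}$, then $t=t'$.
\item\label{it:hom} $\GA{G}$ satisfies $t\approx t'$ if and only if $G(t)$ and $G(t')$ have the same homomorphisms into $G$.
\end{enumerate}
\end{lemma}

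\begin{proof}
\ref{it:depth}
The sequence of depths of $rs$ is that of $r$, followed by that of $s$ with every entry increased by $1$. Hence $s$ begins at the last entry equal to $1$. The sequences of $r$ and $s$ can therefore be read off from that of $rs$, and induction applies.

\ref{it:hom}
A product is different from $\infty$ exactly when its factors are vertices with an edge from the first to the second, and then it equals the first factor. By induction, the value of $t$ under an assignment $\varphi$ is the image of the root if $\varphi$ is a homomorphism of $G(t)$ into $G$, and it is $\infty$ otherwise. The claim follows because both trees have root $x_1$.
\end{proof}

\section{Collapsing maps and whirls}\label{sec:whirls}

The following lemma is all that we need to extract from a bracketing identity.

\begin{lemma}\label{lem:exchange}
Suppose that $\GA{G}$ satisfies $t\approx t'$ for distinct $t,t'\in B_n$. Then there are integers $0\leq a<b<n$ such that, for all walks $v_0\to\dots\to v_n$ and $w_0\to\dots\to w_n$ in $G$,
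\begin{equation}\label{eq:exchange}
v_a\to w_0 \iff v_b\to w_0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trees}\ref{it:depth}, there is a least $j$ with $d_t(x_j)\neq d_{t'}(x_j)$, and clearly $j>1$. Let $y$ and $y'$ be the parents of $x_j$ in $G(t)$ and $G(t')$, respectively. Both have index less than $j$, so we may put
\[
a:=d_t(y)=d_{t'}(y),\qquad b:=d_t(y')=d_{t'}(y').
\]
The two depths of $x_j$ are $a+1$ and $b+1$, so $a\neq b$. We prove \eqref{eq:exchange} for these numbers; they can be put in increasing order afterwards.

Assume that $v_a\to w_0$. Let $D$ consist of $x_j$ and its descendants in $G(t)$, and define
\[
\varphi(x):=
\begin{cases}
w_{d_t(x)-a-1}, & \text{if $x\in D$,}\\
v_{d_t(x)}, & \text{if $x\notin D$.}
\end{cases}
\]
Edges of $G(t)$ inside $D$ are sent to edges $w_i\to w_{i+1}$, and edges outside $D$ to edges $v_i\to v_{i+1}$. The only other edge, $y\to x_j$, is sent to $v_a\to w_0$. Thus $\varphi$ is a homomorphism of $G(t)$ into $G$, hence also of $G(t')$ by Lemma~\ref{lem:trees}\ref{it:hom}. In particular $\varphi(y')\to\varphi(x_j)$. Since the index of $y'$ is less than $j$, we have $y'\notin D$, so this edge is $v_b\to w_0$.

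Interchanging $t$ and $t'$ interchanges $a$ and $b$, which gives the reverse implication.
\end{proof}

\begin{definition}
The \emph{core} of $G$ is the (possibly empty) subgraph induced by the vertices that lie on a two-way infinite walk $\dots\to v_{-1}\to v_0\to v_1\to\cdots$.
\end{definition}

\begin{lemma}\label{lem:core}
If $\GA{G}$ is not antiassociative, then there is an $m\geq1$ such that the core of $G$ is a disjoint union of whirls whose periods divide $m$.
\end{lemma}

\begin{proof}
Take $a$ and $b$ from Lemma~\ref{lem:exchange}, and let $m:=b-a$. In this proof all vertices, walks and neighbours are taken in the core. Every vertex has an inneighbour and an outneighbour, so every walk can be prolonged indefinitely in both directions. Let $[u]$ be the class of vertices having the same outneighbours as $u$. Then
\begin{equation}\label{eq:period}
[u]=[v]\quad\text{whenever a walk of length $m$ leads from $u$ to $v$.}
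\end{equation}
Indeed, we can prolong the walk so that $u=v_a$ and $v=v_b$, and any vertex can serve as $w_0$ in \eqref{eq:exchange}.

Suppose that $u\to v$ and $u\to v'$. Choose a walk of length $m-1$ ending at $u$, and let $z$ be its first vertex. Then $[v]=[z]=[v']$ by \eqref{eq:period}. Hence the outneighbours of $u$ lie in a single class. This class depends only on $[u]$, and we call it $f([u])$. Following a walk of length $m$ from $u$, we get $f^m([u])=[u]$ from \eqref{eq:period}. So $f$ is a permutation of the classes, and the lengths of its cycles divide $m$.

We claim that
\[
u\to v\iff f([u])=[v].
\]
The forward implication is the definition of $f$. Conversely, let $f([u])=[v]$, and choose an inneighbour $u'$ of $v$. Then $f([u'])=[v]=f([u])$, so $[u']=[u]$, and therefore $u\to v$.

The claim says that the classes in each cycle of $f$ are the blocks of a whirl, and that no edge joins two different whirls.
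\end{proof}

\section{Associative spectra of undirected graphs}\label{sec:undirected}

With Lemma~\ref{lem:core} at hand, it only remains to find the identities of whirls and to count depth sequences modulo $2$.

\begin{lemma}[{cf.\ \cite[Lemma~4.6]{LW1}}]\label{lem:whirl}
Let $K$ be a $k$-whirl and $t,t'\in B_n$. Then $\GA{K}$ satisfies $t\approx t'$ if and only if $d_t(x_i)\equiv d_{t'}(x_i)\pmod k$ for all $i$.
\end{lemma}

\begin{proof}
A map $\varphi$ with $\varphi(x_1)\in W_c$ is a homomorphism of $G(t)$ into $K$ exactly when $\varphi(x_i)\in W_{c+d_t(x_i)}$ for all $i$, and likewise for $t'$. The blocks are nonempty and disjoint, so the two trees have the same homomorphisms precisely when their depths agree modulo $k$. Now apply Lemma~\ref{lem:trees}\ref{it:hom}.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma~3.1]{LW1}}]\label{lem:count}
For $n\geq2$, there are exactly $2^{n-2}$ functions $d_t \bmod 2$ with $t\in B_n$.
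\end{lemma}

\begin{proof}
Since $d_t(x_1)=0$ and $d_t(x_2)=1$ for every $t$, there are at most $2^{n-2}$. Conversely, let $S$ be any of the $2^{n-2}$ subsets of $\{x_2,\dots,x_n\}$ containing $x_2$. Cut the word $x_2\cdots x_n$ into pieces that begin at the members of $S$, and bracket each piece from the left, obtaining terms $r_1,\dots,r_\ell$. In the tree of $(\cdots((x_1r_1)r_2)\cdots)r_\ell$, the members of $S$ have depth $1$, and all other variables except $x_1$ have depth $2$. So $S$ is the set of variables of odd depth.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.3]{LW1}}]\label{thm:undirected}
For an undirected graph $G$, the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:one} If all nontrivial components of $G$ are complete graphs with loops, then all bracketing identities hold in $\GA{G}$, and $s_n(\GA{G})=1$ for $n\geq1$.
\item\label{it:two} Suppose that each nontrivial component is a complete graph with loops or a complete bipartite graph, and that at least one is bipartite. Then $t\approx t'$ \textup{(}$t,t'\in B_n$\textup{)} holds in $\GA{G}$ if and only if $d_t(x_i)\equiv d_{t'}(x_i)\pmod2$ for all $i$, and $s_n(\GA{G})=2^{n-2}$ for $n\geq2$.
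\item\label{it:catalan} In all other cases no nontrivial bracketing identity holds in $\GA{G}$, and $s_n(\GA{G})=C_{n-1}$ for $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A homomorphism into $G$ from a tree with at least one edge has its image in a single nontrivial component. By Lemma~\ref{lem:trees}\ref{it:hom}, a bracketing identity therefore holds in $\GA{G}$ exactly when it holds in $\GA{K}$ for every nontrivial component $K$. So \ref{it:one} and \ref{it:two} follow from Lemmas~\ref{lem:whirl} and~\ref{lem:count}.

For \ref{it:catalan}, suppose that $\GA{G}$ is not antiassociative. One can walk back and forth along any edge, so the core is the union of the nontrivial components. By Lemma~\ref{lem:core}, each of these is a whirl. Each contains a closed walk of length $2$, so its period is $1$ or $2$. Thus $G$ falls under \ref{it:one} or~\ref{it:two}.
\end{proof}

\section{Antiassociative digraphs}\label{sec:directed}

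We now drop the assumption of symmetry.

\begin{theorem}[{\cite[Theorem~4.12]{LW1}}]\label{thm:directed}
The graph algebra of a digraph $G$ fails to be antiassociative if and only if $G$ has all of the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:whirl} All nontrivial components are whirls.
\item\label{it:path} No path leads from one nontrivial component to a different one.
\item\label{it:pleasant} The lengths of the pleasant paths are bounded.
\item\label{it:bound} The periods of the whirls contained in $G$ are bounded.
\end{enumerate}
\end{theorem}

In \ref{it:bound}, ``contained'' may be read as ``occurring as a component'' or as ``occurring as an induced subgraph''. Under \ref{it:whirl} the two readings give the same periods. Indeed, an induced whirl lies in one nontrivial component and meets all of its blocks, so it has the same period as that component.

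\begin{proof}
\emph{Necessity.}
Let $\GA{G}$ satisfy $t\approx t'$ for distinct $t,t'\in B_n$. A walk whose two ends lie in nontrivial components can be prolonged indefinitely in both directions, so it lies in the core. Hence every nontrivial component of $G$ is a component of the core, and every path between two of them lies in the core. Lemma~\ref{lem:core} now gives \ref{it:whirl}, \ref{it:path} and~\ref{it:bound}.

For \ref{it:pleasant}, take any walk $v_0\to\dots\to v_{2n}$ and apply Lemma~\ref{lem:exchange} with $w_i:=v_{a+1+i}$. From $v_a\to v_{a+1}$ we get $v_b\to v_{a+1}$. Thus $v_{a+1}$ lies on a closed walk of length $b-a\geq1$, and the given walk is not pleasant.

\emph{Sufficiency.}
Up to the lengths of its paths, the following construction is the one in \cite{LW1}. By \ref{it:pleasant}, there is a $p\geq1$ such that every walk of length $p$ meets a nontrivial component. By \ref{it:whirl} and \ref{it:bound}, the nontrivial components are whirls whose periods have a common multiple $m\geq1$. Write $\langle r_0,\dots,r_k\rangle$ for the product $r_0(r_1(\cdots(r_{k-1}r_k)\cdots))$. Rename the variables $x_1,\dots,x_{3p+m+2}$, in order, as $y_0,\dots,y_{2p+m},z_0,\dots,z_p$. For $i\in\{p,p+m\}$, consider the bracketing
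\[
t_i:=\bigl\langle y_0,\dots,y_{i-1},\ \langle y_i,\dots,y_{2p+m}\rangle\cdot\langle z_0,\dots,z_p\rangle\bigr\rangle .
\]
The tree $G(t_i)$ is formed by the paths $y_0\to\dots\to y_{2p+m}$ and $z_0\to\dots\to z_p$ and the edge $y_i\to z_0$. In particular $t_p\neq t_{p+m}$. By Lemma~\ref{lem:trees}\ref{it:hom}, the identity $t_p\approx t_{p+m}$ holds in $\GA{G}$ provided that
\[
v_p\to w_0\iff v_{p+m}\to w_0
\]
for all walks $v_0\to\dots\to v_{2p+m}$ and $w_0\to\dots\to w_p$ in $G$.

Each of the segments $v_0,\dots,v_p$ and $v_{p+m},\dots,v_{2p+m}$ meets a nontrivial component. By \ref{it:path} it is the same component $K$, so $v_p,\dots,v_{p+m}$ all lie in $K$. As the period of $K$ divides $m$, the vertices $v_p$ and $v_{p+m}$ lie in the same block. Suppose that one of them has an edge to $w_0$. The walk $w_0\to\dots\to w_p$ meets a nontrivial component, which must be $K$ by \ref{it:path}, and hence $w_0$ lies in $K$. Vertices in the same block have the same outneighbours in $K$, so both $v_p$ and $v_{p+m}$ have an edge to $w_0$.
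\end{proof}

\begin{remark}
The proof bounds the lengths of pleasant paths by $2n-1$. The sharper bound of \cite[Lemma~4.11]{LW1}, in terms of the heights of the two trees, is used in \cite{LW2} but is not needed for either theorem.
\end{remark}

\end{document}
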